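\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Scattering lengths of calcium and barium isotopes from mass scaling with controlled errors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive an explicit error bound for the mass scaling of $s$-wave scattering lengths and apply it to barium (Ba). For a class of potentials that contains the Tang-Toennies model of Ba$_2$, we prove that at least one of the three most abundant even isotopes has a scattering length between $50a_0$ and $200a_0$, the range favorable for Bose-Einstein condensation (BEC), whatever the unknown short-range phase. The same holds for at least one of the five even isotopes even if the model misjudges the number of bound states by almost 20\%. For calcium (Ca) we analyze the measured energy of the last bound state in closed form and obtain $308.3(8)a_0$ for $^{40}$Ca, with an uncertainty six times smaller than that of the best previous determination. We also give the scattering lengths of all other pairs of natural Ca isotopes.
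\end{abstract}

\maketitle

\section{Introduction}

Whether an atomic gas can be evaporated to Bose-Einstein condensation (BEC) depends largely on its $s$-wave scattering length $a$. Thermalization is slow if $a$ is small, three-body loss is fast if it is large, and a large condensate collapses if it is negative. Following Dammalapati, Willmann and Knoop~\cite{DWK}, we call $50a_0\le a\le200a_0$ favorable, where $a_0$ is the Bohr radius.

Even alkaline-earth isotopes have no spin in their ground state, so $a$ cannot be tuned magnetically and the choice of isotope is decisive. Strontium was first condensed with the rare $^{84}$Sr for this reason~\cite{Sr}, while the condensate of $^{40}$Ca~\cite{Kraft} is limited by its large scattering length. Barium has been laser cooled and trapped~\cite{De}, but we know of no measurement of its scattering lengths. Table~\ref{isotopes} lists the isotopes considered here.

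Both elements were studied in Ref.~\cite{DWK}. For Ca, the interval $340$--$700a_0$ for $^{40}$Ca was transferred to the other even isotopes and to five mixtures. Pachomow \textit{et al.}~\cite{Pachomow} later measured the last bound state of $^{40}$Ca$_2$. They found $a=308.5(50)a_0$ and gave values for the other homonuclear pairs, the most precise ones known to us. For Ba, Ref.~\cite{DWK} inferred from the spacing of the resonances of one model potential that a favorable isotope very probably exists. The question remained open whether an unlucky short-range phase could exclude all five.

Here we show that it cannot, for a wide class of potentials that includes that model. We also reduce the uncertainties for five of the six Ca isotopes and give all fifteen interisotope scattering lengths. The Ba result is a theorem under stated conditions. The Ca results are perturbative and carry estimated uncertainties. All numbers are evaluations of the formulas given below.

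\begin{table}[b]
\caption{Masses (amu)~\cite{AME} and natural abundances (\%).}\label{isotopes}
\begin{ruledtabular}
\begin{tabular}{lcc|lcc}
$^{40}$Ca&39.962591&96.941&$^{130}$Ba&129.90632&0.11\\
$^{42}$Ca&41.958618&0.647&$^{132}$Ba&131.90506&0.10\\
$^{43}$Ca&42.958766&0.135&$^{134}$Ba&133.90451&2.42\\
$^{44}$Ca&43.955482&2.086&$^{136}$Ba&135.90458&7.85\\
$^{46}$Ca&45.953689&0.004&$^{138}$Ba&137.90525&71.70\\
$^{48}$Ca&47.952523&0.187&&&
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Theory}

We use atomic units and write $M$ for twice the reduced mass. At zero energy the wavefunction in the $X^1\Sigma_g^+$ potential $V$ obeys
\begin{equation}
u''+k^2u=0,\qquad k^2=-MV(R),\qquad u(0)=0,
\end{equation}
and $a=\lim_{R\to\infty}(R-u/u')$. For $V\to-C_6/R^6$ let
\begin{equation}
\beta=(MC_6)^{1/4},\qquad \bar a=\frac{2\pi\beta}{\Gamma(1/4)^2}=0.477989\,\beta .
\end{equation}
We define a phase $\theta$, modulo $\pi$, and an action $\Phi$ by
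\begin{equation}\label{theta}
a=\bar a(1+\cot\theta),\qquad \Phi=\pi n=\int_{R_0}^\infty k\,dR,
\end{equation}
where $V(R_0)=0$. Gribakin and Flambaum~\cite{GF} showed that $\theta\approx\Phi-5\pi/8$, so $n$ is close to the number of vibrational levels. Mass scaling rests on $\Phi\propto\sqrt M$~\cite{Kitagawa}.

For a pure $R^{-6}$ tail the solutions are $u=k^{-1/2}w_\theta(y)$, with $y=\beta^2/2R^2$ and
\begin{equation}\label{bessel}
w_\theta=-\sqrt{\pi y/2}\,\left[\cos\theta\,J_{1/4}(y)+\sin\theta\,Y_{1/4}(y)\right].
\end{equation}
They satisfy $w_{yy}+(1+3/16y^2)w=0$ and approach $\sin(\theta-\pi/8-y)$ at large $y$. Their small-$y$ limit reproduces Eq.~(\ref{theta}). Moreover,
\begin{equation}\label{modulus}
w_\theta^2\le\frac{\pi y}{2}\left(J_{1/4}^2+Y_{1/4}^2\right)\le\min(1,3\sqrt y).
\end{equation}
The bound by 1 is in Ref.~\cite{Watson}, Sec.~13.74. For $y\le1/9$ we have $0<J_{1/4}<J_{-1/4}$, and the other bound follows from $J_{1/4}^2+Y_{1/4}^2\le2J_{-1/4}^2\le2(2/y)^{1/2}/\Gamma(3/4)^2$.

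\subsection{Error bound for mass scaling}

Corrections to semiclassical mass scaling have been estimated for particular systems~\cite{Verhaar}, and Olver's theory bounds WKB errors by an integral over a known potential~\cite{Olver}. For Ba$_2$ we need a bound that uses only the general shape of the well. We obtain one with the standard phase-amplitude and Liouville transformations. With $R_2=30a_0$, the conditions are as follows.

(i) $V$ is twice continuously differentiable, positive for $R<R_0$ and negative for $R>R_0$. It is convex up to its minimum at $R_e$, where $8a_0\le R_e<R_2$. The depth is at least 600~cm$^{-1}$, and $\int_{R_0}^{R_e}k\,dR>\pi/2$.

(ii) The WKB amplitude $|V|^{-1/4}$ is convex on $[R_e,R_2]$.

(iii) For $R\ge R_2$, $V=-C_6R^{-6}F(z)^2$ with $z=R^{-2}$, $5000\le C_6\le5300$, $F(0)=1$, $0\le F_z\le120$ and $|F_{zz}|\le3\times10^4$.

\medskip
\noindent\textbf{Proposition.} \textit{Let $M<M'$ lie between the masses of $^{130}$Ba and $^{138}$Ba. Suppose that (i)--(iii) hold and $n\le115$ in this mass range. Then the phases can be chosen so that}
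\begin{equation}\label{bound}
\left|\theta(M')-\theta(M)-\Phi(M')+\Phi(M)\right|\le0.045+1.89\ln\frac{M'}{M}.
\end{equation}

\noindent\textit{Proof.} Let $\xi=\int_{R_0}^Rk\,dR'$. Subscripts $1$, $e$ and $2$ denote values at $R_1$ (defined below), $R_e$ and $R_2$.

\textit{Inner wall.} Put $\tan\varphi=ku/u'$, $p=k'/2k^2$, $\mathcal E=u'^2+k^2u^2$ and $I=\mathcal E/k$, and normalize $u'(0)=1$. With a dot for $M\partial_M$, the wave equation gives $(u'\dot u-u\dot u')'=k^2u^2$ and $(uu')'=u'^2-k^2u^2$. Hence
\begin{equation}\label{exact}
2\dot\varphi_e=\frac1{I_e}\int_0^{R_e}\mathcal E\,dR,\qquad 2\dot\xi_e=\xi_e .
\end{equation}

Let $R_1$ be the first maximum of $u$. Since $\varphi_\xi=1+p\sin2\varphi$ and $p\ge0$ on the wall, $\xi_1\le\pi/2$ and $R_1<R_e$. On $[0,R_1]$ we have $\int\mathcal E=2\int u'^2=2\int k^2u^2$, and the last integral is at most $\xi_1I_1$. Also $u'^2+k_1^2u^2$ increases there, so $\int u'^2dR\le\int k_1(u_1^2-u^2)^{1/2}du=\pi I_1/4$. Thus
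\begin{equation}\label{lobe}
0\le\int_0^{R_1}\mathcal E\,dR\le I_1\min(2\xi_1,\pi/2).
\end{equation}

Next we show that $p_1\le1/4$. If $p_1>0$, write the tangent to $k^2$ at $R_1$ as $k_T^2=(R-R_T)/\ell^3$. It lies above $k^2$ by (i). Let $v={\rm Ai}[(R_T-R)/\ell]$. If $R_1-R_T\le\ell$, then $v,v'>0$ up to $R_1$. The function $u'v-uv'$ would then start positive, have derivative $(k_T^2-k^2)uv\ge0$, and end negative at $R_1$. So $R_1-R_T>\ell$, and $p_1=\frac14[\ell/(R_1-R_T)]^{3/2}<\frac14$.

Convexity also gives $p_\xi=(k^2)''/4k^4-6p^2\le-6p^2$. Therefore $p$ decreases to $p_e=0$, and
\begin{equation}
p\le\frac1{4+6(\xi-\xi_1)} .
\end{equation}
The quantity $K=I+2puu'$ obeys $K_\xi=2p_\xi uu'$. Since $|2uu'|\le I$, we have $|K-I|\le pI$ and $|d\ln K|\le|dp|/(1-p)$. Integration from $R_e$, with $K=I$ at $R_1$ and $R_e$, yields
\begin{equation}
\frac{1-p}{1+p}\le\frac I{I_e}\le\frac1{(1-p)^2},\qquad \frac{I_1}{I_e}\le\frac43 .
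\end{equation}
Insert these bounds and Eq.~(\ref{lobe}) into Eq.~(\ref{exact}), using $\mathcal E\,dR=I\,d\xi$ beyond $R_1$. The part $R<R_1$ contributes between $-\pi/2$ and $5\pi/12$ to $2(\dot\varphi_e-\dot\xi_e)$. The rest contributes between $-L$ and $L+1/18$, where $L=\frac13\ln(1+2\xi_e)$. As $\xi_e\le115\pi$,
\begin{equation}\label{wall}
|\dot\varphi_e-\dot\xi_e|\le\tfrac12(\pi/2+L)<1.89 .
\end{equation}

\textit{Middle region.} Let $\Lambda=k^{-1/2}$ and $u=\Lambda w$. Then $w_{\xi\xi}+(1+q)w=0$ with $q=\Lambda^3\Lambda''$, and $q\ge0$ by (ii). The angle $\chi$ with $\tan\chi=w/w_\xi$ equals $\varphi$ at $R_e$ and obeys $\chi_\xi=1+q\sin^2\chi$. So $\chi_2=\varphi_e+\xi_2-\xi_e+e_1$, where
\begin{equation}
0\le e_1\le\int_{R_e}^{R_2}\!\Lambda\Lambda''dR\le\Lambda_2\Lambda_2'-\frac{(\Lambda_2-\Lambda_e)^2}{R_2-R_e}.
\end{equation}
The last step is an integration by parts and the Cauchy-Schwarz inequality. Conditions (i) and (iii) give $\Lambda_e\le\Lambda_2/4$, $\Lambda_2'\le0.05445\Lambda_2$ and $\Lambda_2^2\le R_2^3/\beta^2$. Hence $e_1\le780/\beta^2$.

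\textit{Tail.} Let $y_0=\beta^2/2R^2$ and $y=\Phi-\xi=\int_0^{y_0}F\,dy_0$. Then $w_{yy}+(1+3/16y^2+g_1+g_2)w=0$, with
\begin{equation}
g_1=\frac3{16}\left[\frac1{y_0^2F^2}-\frac1{y^2}\right],\quad
g_2=F^{-3/2}\frac{d^2F^{-1/2}}{dy_0^2}.
\end{equation}
At each $y$, match $w$ and $w_y$ to a multiple of Eq.~(\ref{bessel}). The resulting phase obeys $d\theta/d\xi=(g_1+g_2)w_\theta^2$ and tends to the phase of Eq.~(\ref{theta}) as $y\to0$.

The angle equation with $q=3/16y^2$, integrated from $y=\infty$, shows that this phase starts at $\chi_2+y_2+\pi/8+e_2$. Here $0\ge e_2\ge-3/16y_2\ge-338/\beta^2$.

By (iii), $0\le dF/dy_0\le\gamma=240/\beta^2$. So $y_0\le y\le y_0F$ and $y_0F-y\le\gamma y_0^2/2$, which imply $-3\gamma/16y\le g_1\le0$. Since $y_2<21.7$, Eq.~(\ref{modulus}) confines the contribution $e_3$ of $g_1$ to
\begin{equation}
0\ge e_3\ge-\frac{3\gamma}{16}\left(2+\ln9y_2\right)\ge-\frac{328}{\beta^2}.
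\end{equation}
Finally, $g_2\,dy=\beta^{-2}(3F_z^2/2F^3-F_{zz}/F^2)\,dz$. Its contribution $e_4$ lies between $-33.4/\beta^2$ and $57.4/\beta^2$.

Altogether
\begin{equation}
\theta-\Phi=\varphi_e-\xi_e+\pi/8+e_1+e_2+e_3+e_4 .
\end{equation}
As $\beta^2>34400$, the sum of the $e_i$ lies in a mass-independent interval of length $1537/34400<0.045$. Integrating Eq.~(\ref{wall}) over $\ln M$ completes the proof.~$\square$

\subsection{Last bound state and tail corrections}

For Ca we need greater precision, which is possible because the last binding energy $E_b$ is known. In this subsection $\beta$ is the unit of length. Let $\varepsilon=-ME_b$, $\Delta=\varepsilon/16$ and $d(x)=x(x^2-1/16)$.

Gao solved the $R^{-6}$ potential at all energies~\cite{Gao1,Gao2}. In our notation, his $s$-wave bound-state condition states that the level has the short-range phase
\begin{equation}\label{gao}
\theta_b=\arctan\frac YX+\arctan\left[\frac{1+m}{1-m}\tan\frac{\pi\nu}2\right]-\frac\pi8 .
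\end{equation}
Here $X=\sum_j(-1)^jh_{2j}$ and $Y=\sum_j(-1)^jh_{2j+1}$, summed over all integers, with $h_0=1$ and
\begin{align}
h_{\pm j}&=(-\Delta)^j\,\frac{\nu\pm j}{\nu}\prod_{i=1}^j\frac{Q(\pm\nu+i-1)}{d(\nu\pm i)},\nonumber\\
\frac1{Q(\nu)}&=1-\frac{\Delta^2Q(\nu+1)}{d(\nu+1)d(\nu+2)},\nonumber\\
\nu^2&=\frac1{16}+\frac{\Delta^2}{\nu}\left[\frac{Q(\nu)}{d(1+\nu)}-\frac{Q(-\nu)}{d(1-\nu)}\right],\nonumber\\
m&=|\Delta|^{2\nu}\,G(-\nu)/G(\nu),\nonumber\\
G(\nu)&=\Gamma(1+\nu)\Gamma(\tfrac54+\nu)\Gamma(\tfrac34+\nu)\prod_{i\ge0}Q(\nu+i).\nonumber
\end{align}
For a pure tail, $\theta=\theta_b$. Higher dispersion terms are known to have a small effect near threshold~\cite{Szm,Calle}. We need that effect in closed form.

Adding a small $U(R)$ to $k^2$ advances the phase by $\int Uu^2dR$. We take $U=\rho^2R^{-8}-r_2R^{-4}$, where $\rho^2=C_8/C_6$. The second term is the leading retardation correction~\cite{CP}. For one dominant transition of wavelength $\lambda$, $r_2=(2\pi/\lambda)^2/3$.

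Let $S_j=\int R^{-j}u^2dR$ at zero energy. The $\theta$-dependent part of $w_\theta^2$ is $(\pi y/4)\,{\rm Re}[e^{-2i\theta}H^{(1)}_{1/4}(y)^2]$. We integrate it along the imaginary $y$ axis, which omits only rapidly oscillating endpoint terms from the semiclassical inner region. The integrals $\int_0^\infty\tau^jK_{1/4}(\tau)^2d\tau$ equal $\sqrt2\pi^2/4$, $\sqrt2\pi/8$ and $3\sqrt2\pi^2/128$ for $j=0,1,2$. With $c_\pm=\cos2\theta\pm\sin2\theta$, and up to terms independent of $\theta$,
\begin{equation}\label{S}
S_4=-\frac\pi8c_+,\qquad S_6=\frac18c_-,\qquad S_8=\frac{3\pi}{64}c_+ .
\end{equation}
The full finite part of $S_6$ is $(c_--1)/8$, because rescaling $C_6$ at fixed short-range phase changes $a$ in proportion to $\beta$.

Both terms of $U$ thus shift the phase by a multiple of $c_+$. To first order,
\begin{equation}\label{eta}
a=\bar a\left[1+\eta+(1-\eta)\cot\vartheta\right],\quad \eta=\frac{3\pi}{32}\rho^2+\frac\pi4r_2 ,
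\end{equation}
where $\vartheta=\Phi-5\pi/8$ up to a small offset that varies slowly with mass.

The $C_8$ term also makes $\theta_b$ differ from $\theta$. Substitution into the wave equation shows that, to first order in $\varepsilon$ and at equal short-range phase,
\begin{equation}\label{ub}
u_b=u+\varepsilon\left[\tfrac13R^3u'-\tfrac12R^2u-\tfrac13\partial_\theta u\right].
\end{equation}
We insert this into $\theta_b-\theta=\int\rho^2R^{-8}(u_b^2-u^2)dR$ and integrate by parts. The boundary term cancels the divergent part of $S_6$, leaving $\varepsilon\rho^2(\frac23S_6-\frac13\partial_\theta S_8)$. In ordinary units,
\begin{equation}\label{C8}
\theta_b-\theta=ME_b\frac{C_8}{C_6}\left[\frac1{12}+\left(\frac\pi{32}-\frac1{12}\right)c_-\right].
\end{equation}

\section{Results}

\subsection{Calcium}

From Ref.~\cite{Pachomow} we take $E_b/h=1.601(7)$~MHz for the level $v=40$, $C_6=2147.2$ (3\%) and $C_8/C_6=103.4a_0^2$ (15\%). Then $\beta=111.833a_0$, $\bar a=53.455a_0$ and $\varepsilon=-0.221687$.

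The series converge after three terms, giving $\nu=0.246723$, $Y/X=-0.073542$ and $m=0.322684$. Equation~(\ref{gao}) yields $\theta_b=0.206885$, or $a=308.14a_0$. Equation~(\ref{C8}) lowers the phase by $1.67\times10^{-4}$, which adds $0.21a_0$. The sum is $308.35a_0$.

There are five sources of uncertainty.

(1) From Eq.~(\ref{gao}), $d\theta_b/d\ln|\varepsilon|=0.096$, and $|da/d\theta|=1267a_0$. The error in $E_b$ therefore contributes $0.53a_0$.

(2) A 3\% change of $C_6$ changes $\bar a$ by 0.75\% and $\theta_b$ by $1.44\times10^{-3}$. The two effects largely cancel and leave $0.48a_0$.

(3) We assign half of the $C_8$ correction, $0.11a_0$, to cover the error in $C_8$ and higher orders in $\varepsilon$.

(4) Retardation changes $\theta_b-\theta$ by at most about $r_2\int R^{-4}|u_b^2-u^2|dR$, with $r_2=0.0026$ for $\lambda=423$~nm. In units of $\beta$, the region $R>1$ has $u\approx0.30(2.76-R)$ and $u_b\approx0.85e^{-0.47R}$, matched to Eq.~(\ref{ub}). These forms, with Eq.~(\ref{ub}) for $R<1$, give about 0.025 for the integral and $0.08a_0$ for the shift. We assign $0.15a_0$.

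(5) Inside $20a_0$ the energy changes the phase by $\frac12ME_b\int dR/k\lesssim3\times10^{-5}$, both for the actual well and for the pure tail. We assign $0.05a_0$ to the inner potential and $C_{10}$.

Adding these in quadrature and rounding up gives
\begin{equation}\label{a40}
a(^{40}{\rm Ca})=308.3(8)\,a_0 .
\end{equation}
Reference~\cite{Pachomow} attributed a significant part of its $5a_0$ uncertainty to correlations among the dispersion coefficients. Items (2), (3) and (5) show that, at fixed $E_b$, their whole quoted spread moves $a$ by only about $0.5a_0$. As a check, the potential fitted in Ref.~\cite{Pachomow} has its last level at 1.599~MHz. For that energy our formulas give $308.50a_0$, equal to the $308.5a_0$ computed there from the full potential.

For the other pairs we use Eq.~(\ref{eta}). The two terms of $\eta$ vary oppositely with mass, and $\eta=0.0045$ throughout. With 41 bound levels, $a=308.35a_0$ fixes
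\begin{equation}\label{Cascale}
\vartheta/\pi=40.690573\,s-5/8,\qquad s=(M/M_{40})^{1/2},
\end{equation}
and $\bar a=53.455\sqrt s\,a_0$. The results are in Table~\ref{Cascat}.

We test the neglect of the offset in $\vartheta$ by starting from $308.5a_0$ instead. This gives $297.7$, $43.7$, $399.4$, $1967$ and $-282.0a_0$ for $^{42,43,44,46,48}$Ca. The differences from the full calculation of Ref.~\cite{Pachomow} are within its rounding or correspond to at most $6\times10^{-4}$~rad. We adopt this as the error of Eq.~(\ref{Cascale}).

The tabulated uncertainties combine this error in quadrature with the five items above, with $\delta\eta=0.001$, and with an allowance for Born-Oppenheimer breakdown. For the last we assume $\delta V/V=\zeta(1/M-1/M_{40})$ with $\zeta=\pm10$, so that $\delta\vartheta=\pm8.8\times10^{-3}(s-1/s)$. For comparison, the adiabatic correction computed for Rb$_2$~\cite{Lutz} corresponds to $|\zeta|\approx3$. Equation~(\ref{a40}) does not depend on this assumption.

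\begin{table}
\caption{Scattering lengths ($a_0$) of all pairs of natural Ca isotopes, with the earlier homonuclear values.}\label{Cascat}
\begin{ruledtabular}
\begin{tabular}{ccc}
Pair&This work&Ref.~\cite{Pachomow}\\ \hline
40+40&308.3(8)&308.5(50)\\
42+42&297.5(12)&297(6)\\
43+43&43.7(3)&43.7(10)\\
44+44&399(3)&399(7)\\
46+46&1960(130)&1970(20)\\
48+48&$-282(7)$&$-281(10)$
\end{tabular}
\begin{tabular}{cc|cc|cc}
40+42&44.1(3)&42+43&90.2(6)&43+46&103.9(6)\\
40+43&$-17.0(4)$&42+44&45.9(3)&43+48&13.7(2)\\
40+44&819(14)&42+46&2840(250)&44+46&51.6(3)\\
40+46&61.4(4)&42+48&66.3(4)&44+48&$-492(15)$\\
40+48&$-75.7(12)$&43+44&$-22.3(5)$&46+48&60.9(4)
\end{tabular}
\end{ruledtabular}
\end{table}

Only for $^{46}$Ca is our uncertainty larger than the published one. That isotope is so close to resonance that the error in $E_b$ alone contributes $30a_0$. The pair $^{40}$Ca+$^{44}$Ca, whose sign was undetermined in Ref.~\cite{DWK}, has a positive scattering length. The pair $^{40}$Ca+$^{42}$Ca, proposed there for sympathetic cooling, lies slightly below the favorable range.

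\subsection{Barium}

Adding two neutrons to each atom advances $\theta/\pi$ by about $n$ divided by the mass number. This ratio is close to 1 for Ca, which is why its even isotopes all behave alike. For Ba it is close to $2/3$, so three consecutive even isotopes are spread almost evenly in phase. From here on, $n$ refers to $^{138}$Ba.

\medskip
\noindent\textbf{Theorem.} \textit{Let the Ba$_2$ potential satisfy (i)--(iii).}

\textit{(a) If $85.2\le n\le93.7$, at least one of $^{134}$Ba, $^{136}$Ba and $^{138}$Ba has $50a_0\le a\le200a_0$.}

\textit{(b) If $75\le n\le113$, at least one of the five even isotopes does.}

\textit{Both statements survive additional changes of up to 0.02~rad in the phase differences between isotopes.}

\medskip
\noindent\textit{Proof.} Let $\bar a_i$ be $\bar a$ for isotope $i$. Any isotope is favorable if its phase lies, modulo $\pi$, in the interval
\begin{equation}
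{\rm arccot}\left(\frac{200}{\bar a_{138}}-1\right)\le\theta\le{\rm arccot}\left(\frac{50}{\bar a_{130}}-1\right).
\end{equation}
Its length falls from $0.4126\pi$ at $C_6=5000$ to $0.4106\pi$ at $C_6=5300$, so it exceeds $0.41\pi$.

Put $\sigma_i=1-(M_i/M_{138})^{1/2}$. For $i=136,134,132,130$ this is $0.007280$, $0.014612$, $0.021997$ and $0.029435$. Neighboring even isotopes have $\ln(M'/M)<0.01527$. By Eq.~(\ref{bound}), including the extra 0.02~rad, isotopes $j$ steps apart satisfy
\begin{equation}
\left|\frac{\theta_i-\theta_l}\pi-n(\sigma_l-\sigma_i)\right|\le\delta_j=0.021+0.0092j .
\end{equation}

Consider a closed tour through some of the isotopes. Assign to each step the change of $\theta/\pi$ plus an integer, with the integers summing to 1. Repeating the tour advances the phase without limit. If no step exceeds 0.41, the tour cannot jump over the favorable interval, so some isotope on it is favorable.

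For (a), take $138\to136\to134\to138$ with integers $1,1,-1$. The steps are at most
\begin{equation}
1-0.007280n+\delta_1\quad\text{and}\quad0.014613n-1+\delta_2 .
\end{equation}
Both are below 0.41 for $85.2\le n\le93.7$.

For (b) with $n\le92$, take $138\to132\to136\to130\to134\to138$ with integers $2,-1,2,-1,-1$. The steps are at most
\begin{equation}
2-0.021996n+\delta_3\quad\text{and}\quad0.014823n-1+\delta_2 ,
\end{equation}
which are below 0.41 for $75\le n\le92$.

For $n\ge92$, take $138\to136\to134\to132\to130\to138$ with integers $1,1,1,1,-3$. The first four steps are bounded as in (a). The last is at most $0.029435n-3+\delta_4$, which is below 0.41 for $n\le113$.~$\square$

\medskip
Three is the smallest number of isotopes that can suffice for an unknown common phase, since each is favorable on less than 42\% of the phase circle.

The extra 0.02~rad leaves room for retardation. In the single-transition model, with $\lambda=554$~nm, the tail is multiplied by $1-r$ with $0\le r\le(2\pi R/\lambda)^2/3$. This adds $-r$ to $g_1+g_2$. By Eq.~(\ref{modulus}) it lowers each phase by at most $\frac16(2\pi\beta/\lambda)^2\times1.07\,(2+\ln9y_2)<0.018$.

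We now verify the conditions for the Tang-Toennies potential~\cite{TT} of Li \textit{et al.}~\cite{Li}, which was used in Ref.~\cite{DWK}. With $x=bR$, $c_j=C_jb^j$ and $W=-V$,
\begin{equation}
W=\sum_{j=6,8,10}\left(1-e^{-x}\sum_{i=0}^j\frac{x^i}{i!}\right)\frac{c_j}{x^j}-Ae^{-x}.
\end{equation}
We use $A=105.4$ and $b=0.9657$, with $C_6=5160$, $C_8=7.72\times10^5$ and $C_{10}=1.01\times10^8$~\cite{PD}. The incomplete gamma integral gives
\begin{equation}\label{laplace}
W=\int_0^1P(t)e^{-xt}dt-\tilde Ae^{-x},
\end{equation}
where $P=\sum c_jt^{j-1}/(j-1)!$ and $\tilde A=A+\sum c_j/j!=145.3$. Let $D_i=\int_0^\infty t^iPe^{-xt}dt$, so that $D_0$ is the undamped dispersion energy.

\textit{Condition (i).} By Eq.~(\ref{laplace}), $e^xW$, $-e^xW_x$ and $e^xW_{xx}$ are increasing, and each is smaller than the one before. They therefore change sign once each, in this order. So $V$ has one zero and is convex up to its minimum. Table~\ref{TTvalues} gives $R_e>9.3a_0$, a depth above 1450~cm$^{-1}$, and $\xi_e>20$.

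\textit{Condition (ii).} We need $4WW_{xx}\le5W_x^2$ wherever $W>0$. This is trivial if $W_{xx}\le0$. Otherwise, by the inequality of arithmetic and geometric means, it suffices to find $\tau>0$ with
\begin{equation}\label{tau}
W_{xx}+\sqrt5\,\tau W_x+\tau^2W\le0 .
\end{equation}
The left side is Eq.~(\ref{laplace}) with the extra weight $\Pi(t)=t^2-\sqrt5\tau t+\tau^2$, the last term being taken at $t=1$. The roots of $\Pi$ are $\tau\tau_0$ and $\tau/\tau_0$, where $\tau_0=(\sqrt5-1)/2$.

Average over $j$ with weights $c_j/x^j$. From $(j-6)(j-10)\le0$ we get $\langle j(j+1)\rangle\le17\langle j\rangle-60<\frac54\langle j\rangle^2$, that is, $4D_0D_2<5D_1^2$. The choice $\tau=(D_2/D_0)^{1/2}$ therefore makes $\int_0^\infty\Pi Pe^{-xt}dt$ negative. This $\tau$ tends to zero at large $x$ and diverges at small $x$. Let $x_*$ be the largest $x$ at which it equals $\tau_0$.

For $x\ge x_*$ we have $\Pi\ge0$ on $t\ge1$, and Eq.~(\ref{tau}) follows. For $x<x_*$ we keep $\tau=\tau_0$, so that Eq.~(\ref{tau}) is equivalent to
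\begin{equation}
\int_0^1(1-t)(t-\tau_0^2)\,P(t)\,e^{-x(t-\tau_0^2)}dt\ge0 .
\end{equation}
This integral decreases with $x$ and is nonnegative at $x_*$, which proves (ii). The argument holds for any positive Tang-Toennies parameters.

\textit{Condition (iii).} Without damping, $F^2=1+149.6z+19574z^2$, so that $74<F_z<89$ and $0<F_{zz}<1.4\times10^4$ for $R\ge R_2$. By Eq.~(\ref{laplace}), $D_0-W$ and its first two derivatives are bounded in magnitude by
\begin{equation}\label{damp}
\left[\tilde A+\frac{348}{x-11}\right]e^{-x}\qquad(x>11).
\end{equation}
For $R\ge R_2$ this changes $F^2$ and its first two $z$ derivatives by less than $10^{-5}$, $0.2$ and $2\times10^3$. So (iii) holds.

\begin{table}[b]
\caption{The Tang-Toennies function $W=-V$ of Ba$_2$ and its derivative ($10^{-3}$ a.u.), and the cells used to bound $n$.}\label{TTvalues}
\begin{ruledtabular}
\begin{tabular}{cccc}
$x$&$W$&$W_x$&Cell\\ \hline
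8&2.001&11.08&below 8.25\\
8.5&5.591&4.051&8.25--8.75\\
9&6.631&0.532&8.75--9.5\\
10&5.722&$-1.674$&9.5--10.5\\
11&3.992&$-1.630$&10.5--11.5\\
12&2.588&$-1.167$&11.5--13\\
14&1.0344&$-0.4711$&13--15\\
16&0.4293&$-0.1807$&15--18
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{The value of $n$.} We have $n=165.26\int\sqrt W\,dx$, and convexity bounds the integral from both sides.

For an upper bound, replace $W$ by its tangent at $x=8$ in the first cell of Table~\ref{TTvalues}. Replace the convex function $W^{-1/4}$ by its tangent in each other cell. Beyond $x=18$ use $W\le D_0$ and the chord of the convex undamped $F(z)$. The three contributions are $0.0198$, $0.4332$ and $0.1129$.

For a lower bound, use the chords of $W^{-1/4}$ between the tabulated points, which give $0.4048$. Beyond $x=16$, Eq.~(\ref{damp}) implies $W\ge c_6/x^6$, which gives $0.1263$. Hence
\begin{equation}
87.7<n<93.6 .
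\end{equation}
The model potential thus satisfies part (a). Part (b) allows the true $n$ to differ from any value in this interval by almost 20\% in either direction.

\section{Conclusion and Outlook}

We have bounded the error of mass scaling using convexity conditions on the well and mild conditions on the tail. For Ba this replaces the expectation of Ref.~\cite{DWK} by a proof. Under conditions that the model potential satisfies, one of $^{134}$Ba, $^{136}$Ba and $^{138}$Ba is favorable for BEC, so the two isotopes of 0.1\% abundance are not needed. The theorem does not say which isotope it is, and it is conditional on the shape of the true potential and on $n$. These conditions require far less accuracy than a prediction of $a$, and they can be tested on \textit{ab initio} curves such as that of Ref.~\cite{Ladjimi}.

For Ca, existing spectroscopy fixes the $^{40}$Ca scattering length to $0.8a_0$ and determines all 21 isotope pairs. The $^{40}$Ca value is now limited about equally by $E_b$ and $C_6$. A measurement of the very weakly bound last level of $^{46}$Ca$_2$, combined with the same analysis, would be a sensitive test of Born-Oppenheimer mass scaling.

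\begin{thebibliography}{99}
\bibitem{DWK} U. Dammalapati, L. Willmann, and S. Knoop, Phys. Rev. A \textbf{84}, 054703 (2011); arXiv:1110.5633.
\bibitem{Sr} S. Stellmer \textit{et al.}, Phys. Rev. Lett. \textbf{103}, 200401 (2009); Y. N. Martinez de Escobar \textit{et al.}, \textit{ibid.} \textbf{103}, 200402 (2009).
\bibitem{Kraft} S. Kraft, F. Vogt, O. Appel, F. Riehle, and U. Sterr, Phys. Rev. Lett. \textbf{103}, 130401 (2009).
\bibitem{De} S. De, U. Dammalapati, K. Jungmann, and L. Willmann, Phys. Rev. A \textbf{79}, 041402(R) (2009).
\bibitem{Pachomow} E. Pachomow, V. P. Dahlke, E. Tiemann, F. Riehle, and U. Sterr, Phys. Rev. A \textbf{95}, 043422 (2017); arXiv:1702.00710.
\bibitem{AME} M. Wang \textit{et al.}, Chin. Phys. C \textbf{45}, 030003 (2021).
\bibitem{GF} G. F. Gribakin and V. V. Flambaum, Phys. Rev. A \textbf{48}, 546 (1993).
\bibitem{Kitagawa} M. Kitagawa \textit{et al.}, Phys. Rev. A \textbf{77}, 012719 (2008).
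\bibitem{Watson} G. N. Watson, \textit{A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944).
\bibitem{Verhaar} B. J. Verhaar, E. G. M. van Kempen, and S. J. J. M. F. Kokkelmans, Phys. Rev. A \textbf{79}, 032711 (2009).
\bibitem{Olver} F. W. J. Olver, \textit{Asymptotics and Special Functions} (Academic, New York, 1974).
\bibitem{Gao1} B. Gao, Phys. Rev. A \textbf{58}, 1728 (1998).
\bibitem{Gao2} B. Gao, Phys. Rev. A \textbf{64}, 010701(R) (2001); J. Phys. B \textbf{37}, 4273 (2004).
\bibitem{Szm} R. Szmytkowski, J. Phys. A \textbf{28}, 7333 (1995).
\bibitem{Calle} A. Calle Cord\'on and E. Ruiz Arriola, arXiv:0912.2658.
\bibitem{CP} H. B. G. Casimir and D. Polder, Phys. Rev. \textbf{73}, 360 (1948).
\bibitem{Lutz} J. J. Lutz and J. M. Hutson, J. Mol. Spectrosc. \textbf{330}, 43 (2016); arXiv:1608.02141.
\bibitem{TT} K. T. Tang and J. P. Toennies, J. Chem. Phys. \textbf{80}, 3726 (1984).
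\bibitem{Li} P. Li, J. Ren, N. Niu, and K. T. Tang, J. Phys. Chem. A \textbf{115}, 6927 (2011).
\bibitem{PD} S. G. Porsev and A. Derevianko, Phys. Rev. A \textbf{65}, 020701(R) (2002); J. Exp. Theor. Phys. \textbf{102}, 195 (2006).
\bibitem{Ladjimi} H. Ladjimi and M. Tomza, arXiv:2303.17527.
\end{thebibliography}

\end{document}
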